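\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ran}{ran}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A solvable group with $\Sigma^0_3$-complete index set]{A finitely generated solvable group whose optimal Scott sentence is $\Sigma^0_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Harrison-Trainor and Ho used small cancellation theory and an HNN extension to build a computable finitely generated group whose index set is $\Sigma^0_3$ $m$-complete, and which therefore has no d-$\Sigma^0_2$ Scott sentence. We prove their theorem by elementary linear algebra. Each injection $f \colon \omega \to \omega$ gives a semidirect product $G_f$ of a vector space with the lamplighter group. If the range of $f$ is cofinite, then $G_f$ is a copy of one fixed three-generator solvable group; otherwise it is not finitely generated. We also include a short proof of their characterization of the finitely generated structures which have a d-$\Sigma^0_2$ Scott sentence.
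\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group is easy to describe if we may use countable conjunctions and disjunctions. If $\bar{g}$ generates $G$, then up to isomorphism $G$ is the only group in which
\begin{quote}
\textit{some tuple $\bar{x}$ obeys precisely the relations that $\bar{g}$ obeys, and each element is the value of some word in $\bar{x}$.}
\end{quote}
The pattern ``some, each, some'' makes this a $\Sigma^0_3$ sentence. For many familiar groups one can do better, and use the conjunction of a $\Sigma^0_2$ sentence with a $\Pi^0_2$ sentence. Harrison-Trainor and Ho \cite{HH18} discovered that this is not always possible. In this paper we give an elementary proof of their theorem, using a different group.

\subsection{Scott sentences}

All languages and structures are countable. In the logic $\mc{L}_{\omega_1\omega}$, the finitary quantifier-free formulas are called $\Sigma^0_0$ and $\Pi^0_0$. A $\Sigma^0_{n}$ formula has the form $\bigvee_i \exists \bar{x}_i\, \varphi_i$, where each $\varphi_i$ is $\Pi^0_m$ for some $m < n$. Dually, a $\Pi^0_{n}$ formula has the form $\bigwedge_i \forall \bar{x}_i\, \varphi_i$, where each $\varphi_i$ is $\Sigma^0_m$ for some $m < n$. A d-$\Sigma^0_n$ formula has the form $\varphi \wedge \psi$ with $\varphi$ in $\Sigma^0_n$ and $\psi$ in $\Pi^0_n$. A \emph{Scott sentence} for $\mc{A}$ is a sentence which characterizes $\mc{A}$ up to isomorphism among countable structures. Every countable structure has one \cite{Scott65}.

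\subsection{Index set complexity}

Lower bounds for Scott sentences often come from the difficulty of recognizing copies of a structure.

\begin{definition}
For $X \subseteq \omega$, the \emph{index set} of $\mc{A}$ relative to $X$ is
\[ I^X(\mc{A}) = \{ e \mid \Phi^X_e \text{ computes the atomic diagram of a copy of } \mc{A} \}. \]
When $X = \varnothing$ we write $I(\mc{A})$.
\end{definition}

\noindent If $\mc{A}$ has a $\Pi^0_3$ Scott sentence and $X$ codes that sentence, then evaluating the sentence shows that $I^X(\mc{A})$ is $\Pi^0_3(X)$; see \cite[Chapter 7]{AK00}.

\subsection{Summary of prior results}

The $\Sigma^0_3$ description above is due to Knight and Saraph \cite{KS18}. They found d-$\Sigma^0_2$ Scott sentences for several kinds of finitely generated groups, and Ho \cite{Ho17} did so for polycyclic groups and for some other solvable groups, including the lamplighter groups.

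The proof in \cite{HH18} that the $\Sigma^0_3$ bound is attained goes through the following notion.

\begin{definition}[\cite{HH18}]
Write $\mc{B} \preceq_1 \mc{A}$ if $\mc{B}$ is a substructure of $\mc{A}$ and every existential formula with parameters from $\mc{B}$ which holds in $\mc{A}$ also holds in $\mc{B}$. A finitely generated structure $\mc{A}$ is \emph{self-reflective} if there is $\mc{B} \preceq_1 \mc{A}$ with $\mc{B} \neq \mc{A}$ and $\mc{B} \cong \mc{A}$.
\end{definition}

\noindent Harrison-Trainor and Ho show that a computable self-reflective structure has a $\Sigma^0_3$ $m$-complete index set. To do this they build a structure in stages, repeatedly collapsing a chain of partial copies of $\mc{A}$. They then code an infinite tree into a small cancellation group and take an HNN extension. The lemmas of Greendlinger and Britton are used to check that the result is computable and self-reflective. Their later paper \cite{HH21} codes arbitrary finitely generated structures into groups, again by small cancellation. Alvir, Knight, and McCoy \cite{AKM20} related d-$\Sigma^0_2$ Scott sentences to the orbits of generating tuples. See \cite{HT22} for a survey.

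\subsection{New results}

We prove the main result of \cite{HH18} in the following form. The solvability of the group is an extra feature of our example.

\begin{theorem}\label{thm:group}
There is a computable solvable group $G$ with three generators such that $I(G)$ is $\Sigma^0_3$ $m$-complete. Moreover, $I^X(G)$ is $\Sigma^0_3(X)$ $m$-complete for every $X$, and $G$ has no $\Pi^0_3$ or \textup{d-}$\Sigma^0_2$ Scott sentence, computable or not.
\end{theorem}

\noindent The whole proof is in Section \ref{sec:groups}. We act on infinite matrices by shifting columns and changing their signs. From the diagonal matrix these operations recover every matrix unit, and this makes $G$ finitely generated. Now insert some zero rows into the diagonal matrix. Finitely many zero rows make no difference, because a shift compensates for them. Infinitely many destroy finite generation. So recognizing $G$ is as hard as recognizing that a c.e.\ set is cofinite. All of the groups involved are given by explicit formulas. No combinatorial group theory is needed, nor self-reflectivity, nor any stage-by-stage approximation of a structure.

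Groups of this general kind are not new. Extending a vector space by a shift and a diagonal operator is a device of P.~Hall \cite{Hall59}. Read row by row, $G$ is a diagonal product of copies of $S_3 \wr \Z$, much like the groups which Brieussel \cite{Br15} and Brieussel and Zheng \cite{BZ21} used to study random walks. Diagonal products go back to B.~H.~Neumann \cite{Ne37}. Our contribution is the family $G_f$ and the dichotomy of Lemma \ref{lem:dichotomy}.

The other principal theorem of \cite{HH18} is the following characterization, in which condition (3) comes from \cite{AKM20}.

\begin{theorem}\label{thm:char}
For a finitely generated structure $\mc{A}$, these conditions are equivalent:
\begin{enumerate}
\item $\mc{A}$ has a \textup{d-}$\Sigma^0_2$ Scott sentence;
\item $\mc{A}$ is not self-reflective;
\item the automorphism orbit of every (equivalently, of some) generating tuple is $\Pi^0_1$-definable.
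\end{enumerate}
\end{theorem}

\noindent We do not need this for Theorem \ref{thm:group}, but we prove it in Section \ref{sec:general} to show that the stage construction can be avoided here as well. We claim no novelty for the ingredients of that section. The chain and the Scott sentence are essentially those of \cite{HH18} and \cite{AKM20}, and the index set calculation is replaced by the standard preservation argument for unions of chains.

\subsection{Open questions}

Harrison-Trainor and Ho asked whether there is a finitely presented example. Our group is not one: killing one generator leaves the lamplighter group, which is not finitely presented. It does suggest a variant of their question.

\begin{question}
Is there a finitely presented solvable group with no d-$\Sigma^0_2$ Scott sentence?
\end{question}

\section{General theory}\label{sec:general}

This section and the next are independent of each other.

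\begin{proof}[Proof of Theorem \ref{thm:char}]
(1)$\Rightarrow$(2). Suppose that $\mc{A}$ is self-reflective. Then there is a strictly increasing chain $\mc{A}_0 \preceq_1 \mc{A}_1 \preceq_1 \cdots$ of copies of $\mc{A}$. Its union $\mc{U}$ is countable and not finitely generated. Each $\Pi^0_2$ sentence true in $\mc{A}$ is true in $\mc{U}$, since any tuple of $\mc{U}$ lies in some $\mc{A}_n$ and $\Sigma^0_1$ formulas pass to extensions. Also $\mc{A}_0 \preceq_1 \mc{U}$, since the witnesses for an existential formula lie in some $\mc{A}_n$. So a tuple satisfying a $\Pi^0_1$ formula in $\mc{A}_0$ satisfies it in $\mc{U}$, and each $\Sigma^0_2$ sentence true in $\mc{A}$ is true in $\mc{U}$. Hence no d-$\Sigma^0_2$ sentence is a Scott sentence for $\mc{A}$.

(2)$\Rightarrow$(3), for every generating tuple $\bar{g}$. Let $\pi(\bar{x})$ be the conjunction of the finitary universal formulas true of $\bar{g}$. It holds throughout the orbit of $\bar{g}$. Conversely, suppose that $\mc{A} \models \pi(\bar{h})$. Then $\bar{g}$ and $\bar{h}$ have the same quantifier-free type, so $\bar{g} \mapsto \bar{h}$ extends to an isomorphism from $\mc{A}$ onto $\mc{B} = \langle \bar{h} \rangle$. An existential formula true of $\bar{h}$ in $\mc{A}$ is true of $\bar{g}$ in $\mc{A}$, by the choice of $\pi$, and hence of $\bar{h}$ in $\mc{B}$. As every element of $\mc{B}$ is a term in $\bar{h}$, we get $\mc{B} \preceq_1 \mc{A}$. By (2), $\mc{B} = \mc{A}$, so $\bar{h}$ is in the orbit of $\bar{g}$.

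(3)$\Rightarrow$(1), from a single generating tuple $\bar{g}$. Let the $\Pi^0_1$ formula $\pi$ define the orbit of $\bar{g}$. We may include among its conjuncts all quantifier-free formulas true of $\bar{g}$. With $\tau$ ranging over terms, the sentence
\[ \exists \bar{x}\, \pi(\bar{x}) \;\wedge\; \forall \bar{x}\, \forall y\, \Big( \neg\pi(\bar{x}) \vee \bigvee_\tau y = \tau(\bar{x}) \Big) \]
is d-$\Sigma^0_2$ and holds in $\mc{A}$. Any model of it is generated by a tuple with the quantifier-free type of $\bar{g}$, and so is isomorphic to $\mc{A}$.
\end{proof}

\section{Finitely generated groups}\label{sec:groups}

We fix notation in Section \ref{sec:lamp}, study the groups $G_f$ in Section \ref{sec:Gf}, and deduce Theorem \ref{thm:group} in Section \ref{sec:index}.

\subsection{The lamplighter group}\label{sec:lamp}

Let $M$ be the vector space of all matrices over $\F_3$ with rows indexed by $\omega$ and columns indexed by $\Z$. Let $E_{i,j}$ be the matrix whose only nonzero entry is a $1$ in position $(i,j)$.

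Let $t \colon M \to M$ move each column one place to the right, and let $a_j \colon M \to M$ multiply column $j$ by $-1$. The $a_j$ are commuting involutions, and $t a_j t^{-1} = a_{j+1}$. So each element of $L = \langle a_0, t \rangle$ has a unique expression
\[ a_{j_1} \cdots a_{j_r} t^k \qquad (r \geq 0,\ j_1 < \cdots < j_r,\ k \in \Z), \]
and $L$ is computable and metabelian. This is the lamplighter group $(\Z/2\Z) \wr \Z$. Since $L$ acts only on columns, it commutes with every permutation of the rows.

\subsection{The groups $G_f$}\label{sec:Gf}

Given an injection $f \colon \omega \to \omega$, let $D_f \in M$ have a $1$ in position $(f(n),n)$ for each $n \in \omega$, and $0$ elsewhere. Let
\[ V_f = \operatorname{span} \big( \{ E_{i,j} \mid i \in \omega,\ j \in \Z \} \cup \{ t^k D_f \mid k \in \Z \} \big). \]
The shift $t$ permutes these spanning matrices, and $a_j$ negates the $E_{i,j}$ and fixes the other matrix units. Since $-1 = 1+1$ in $\F_3$, we also have
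\begin{equation}\label{eq:action}
a_j (t^k D_f) =
\begin{cases}
t^k D_f + E_{f(j-k),\,j} & \text{if } j \geq k, \\
t^k D_f & \text{if } j < k.
\end{cases}
\end{equation}
Thus $V_f$ is invariant under $L$.

\begin{definition}
Let $G_f = V_f \rtimes L$, with multiplication $(v,\gamma)(w,\delta) = (v + \gamma w, \gamma\delta)$. We write $D$, $V$, and $G$ for $D_{\id}$, $V_{\id}$, and $G_{\id}$.
\end{definition}

\noindent Each $G_f$ is solvable, because $V_f$ is abelian and $L$ is metabelian.

\begin{lemma}\label{lem:computable}
$G_f$ has a copy which is computable from $f$, uniformly in $f$.
\end{lemma}

\begin{proof}
A finite sum $\sum_k c_k t^k D_f$ has the entry $c_k$ in position $(f(n), n+k)$ for every $n$. So it lies in the span of the $E_{i,j}$ only if all $c_k$ are zero, and the matrices spanning $V_f$ form a basis. Represent elements of $V_f$ by their coordinates in this basis, and elements of $L$ by their normal forms. By \eqref{eq:action} and the remarks before it, we can compute the action of $L$, and hence the group operations, from $f$.
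\end{proof}

\begin{lemma}\label{lem:fg}
$G$ is generated by $a_0$, $t$, and $D$.
\end{lemma}

\begin{proof}
The subgroup they generate contains $L$, and so meets $V$ in an $L$-invariant subspace. This subspace contains each $t^k D$. By \eqref{eq:action} it contains $a_i D - D = E_{i,i}$ for each $i \in \omega$, and hence each $E_{i,j} = t^{j-i} E_{i,i}$. So it is all of $V$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $\ran f$ is cofinite, then $G_f \cong G$. Otherwise, $G_f$ is not finitely generated.
\end{lemma}

\begin{proof}
Suppose that $\ran f$ omits exactly $m$ numbers. Then there is a permutation $\sigma$ of $\omega$ with $\sigma(f(n)) = n + m$ for all $n$. Permuting the rows by $\sigma$ commutes with $L$ and carries $V_f$ onto $V_{\sigma \circ f}$, so $G_f \cong G_{\sigma \circ f}$. But
\[ t^m D_{\sigma \circ f} = D - \sum_{i < m} E_{i,i}. \]
Hence $V_{\sigma \circ f} = V$, and $G_{\sigma \circ f} = G$.

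Now suppose that $\ran f$ omits infinitely many numbers. Each matrix in $V_f$ has only finitely many nonzero rows with index outside $\ran f$, as this is true of the spanning matrices. So given $(v_1,\gamma_1), \ldots, (v_r,\gamma_r) \in G_f$, there is an $i$ such that row $i$ is zero in all of $v_1,\ldots,v_r$. The given elements then lie in the subgroup
\[ \{ v \in V_f \mid \text{row $i$ of $v$ is zero} \} \rtimes L, \]
which does not contain $E_{i,0}$.
\end{proof}

\subsection{The index set}\label{sec:index}

All that remains is the classical fact that cofiniteness of c.e.\ sets is $\Sigma^0_3$-complete \cite[\S IV.3]{Soare87}. We recall the usual proof, in the form we need.

\begin{lemma}\label{lem:cof}
For each $\Sigma^0_3$ set $S$ there is a uniformly computable sequence of injections $f_n \colon \omega \to \omega$ such that $n \in S$ if and only if $\ran f_n$ is cofinite.
\end{lemma}

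\begin{proof}
By the standard normal form for $\Sigma^0_3$ sets, there are uniformly c.e.\ sets $C_{n,i}$, which we may take to be nonempty, such that $n \in S$ if and only if some $C_{n,i}$ is infinite. Given $n$, effectively list the pairs $(i,j)$ with $j \in C_{n,i}$, without repetition, as $(i_s,j_s)_{s \in \omega}$. Let $f_n(s)$ be the $i_s$th element, counting from zero, of $\omega \setminus \{f_n(0), \ldots, f_n(s-1)\}$.

If $n \in S$, fix $i$ with $i_s = i$ for infinitely many $s$. Suppose that $\ran f_n$ omits more than $i$ numbers, and let $x_0 < \cdots < x_i$ be the least of them. Once all other numbers below $x_i$ have been used, the next $s$ with $i_s = i$ gives $f_n(s) = x_i$, a contradiction. If $n \notin S$, then for each $i$ there is a stage from which on $i_s \geq i$. The $i$ least numbers unused at that stage are never used. So $\ran f_n$ is coinfinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
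The solvable group $G$ is computable by Lemma \ref{lem:computable} and has three generators by Lemma \ref{lem:fg}. We have $e \in I(G)$ if and only if $\Phi_e$ computes the diagram of a group, and some triple generates that group and satisfies exactly the relations of $(a_0,t,D)$. This is a $\Sigma^0_3$ condition.

Let $S$ be any $\Sigma^0_3$ set, and take $f_n$ from Lemma \ref{lem:cof}. By Lemmas \ref{lem:fg} and \ref{lem:dichotomy},
\[ n \in S \iff \ran f_n \text{ is cofinite} \iff G_{f_n} \cong G. \]
By Lemma \ref{lem:computable} we can compute an index for a copy of $G_{f_n}$ from $n$. So $S \leq_m I(G)$.

The same argument, with an oracle $X$ throughout, shows that $I^X(G)$ is $\Sigma^0_3(X)$ $m$-complete. So there is no $X$ for which $I^X(G)$ is $\Pi^0_3(X)$. It follows that $G$ has no $\Pi^0_3$ Scott sentence, and in particular none which is d-$\Sigma^0_2$.
\end{proof}

\end{document}
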